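\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\Q_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\hdr}{H_{\textup{dR}}}
\newcommand{\hst}{H_{\textup{st}}}
\newcommand{\hcont}{H_{\textup{cont}}}
\newcommand{\Dst}{\operatorname{D}_{\textup{st}}}
\newcommand{\Dcris}{\operatorname{D}_{\textup{cris}}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\hnek}{h_{\textup{Nek}}}
\newcommand{\nekovar}{Nekov\'a\v r}

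\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Coleman--Gross formula for $p$-adic heights of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Coleman--Gross height pairing from divisors on curves to homologically trivial cycles of any codimension on smooth projective varieties, with arbitrary reduction and an arbitrary idele class character. We prove that it equals the pairing of \nekovar\ whenever the latter is defined. The main step identifies the monodromy of the mixed extension at a place above $p$ with an intersection index.
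\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth projective geometrically connected variety of dimension $d$ over a number field $F$, and let $p$ be a prime. Using Galois cohomology, \nekovar~\cite{Nek93} defined a $p$-adic height pairing between homologically trivial cycles on $X$. When $X$ is a curve there is a second construction, due to Coleman and Gross~\cite{CG89}, in terms of intersection numbers and $p$-adic integrals of forms of the third kind. Besser proved that the two agree, first for good reduction above $p$~\cite{Bes04} and then, using Vologodsky integration~\cite{Vol03}, for semi-stable reduction~\cite{Bes22}.

The Coleman--Gross pairing has since been compared with other heights on curves and Jacobians~\cite{BMS,Yao26}, and a comparison with \nekovar's pairing for abelian varieties is announced in~\cite{BMS}. Bordignon and Hassan~\cite{BH26} extended the local formula of~\cite{Bes22} to certain local systems on $p$-adically uniformized Shimura curves, which covers Heegner cycles. Here we treat arbitrary cycles on arbitrary $X$.

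To state the result, fix $a,b\ge 1$ with $a+b=d+1$ and put $V=H^{2a-1}(X_{\overline F},\Qp(a))$. By hard Lefschetz $V\cong V^*(1)$, so the condition under which \nekovar's pairing $\hnek$ is defined (\cite{Nek93}, and \cite[\S4.1]{Dis17} beyond the semi-stable case) reads
\begin{equation}\label{Vass}
 H^0(F_v,V)=0\ \text{ for finite } v\nmid p\;,\qquad \Dcris(V|_{F_v})^{\varphi=1}=0\ \text{ for } v\mid p\;.
\end{equation}
It holds at places of good reduction, and the monodromy-weight conjecture implies it everywhere. In particular it is known, for any reduction, if $a=1$ or $b=1$, and for every $a$ if $X$ is an abelian variety or a product of curves.

The pairing depends on a continuous character $\ell:\mathbb{A}_F^\times/F^\times\to\Qp$ and, for each $v\mid p$, on a complement $W_v$ to $F^a$ in $\hdr^{2a-1}(X/F_v)$. Choose any branch $\log_v$ of the logarithm for $v\mid p$. Then we may write uniquely
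\begin{equation}\label{ellv}
 \ell_v=c_v\ord_v\quad(v\nmid p)\;,\qquad \ell_v=c_v\ord_v+t_v\circ\log_v\quad(v\mid p)\;,
\end{equation}
with $c_v\in\Qp$ and $t_v:F_v\to\Qp$ linear. Let $y$ and $z$ be homologically trivial cycles of codimensions $a$ and $b$ with disjoint supports. For $v\mid p$ we will define a de Rham class ``of the third kind'' $\omega_{y,v}$ of degree $2a-1$, with residue $y$ and normalized by $W_v$, and its integral over $z$. For every finite $v$ we will define an intersection index $i_v(y,z)$ on a semi-stable alteration.

\begin{theorem}\label{mainthm}
Suppose that \nekovar's pairing is defined, that is, that \eqref{Vass} holds. Then for all $\ell$, $(W_v)$, $y$ and $z$ as above we have
\begin{equation}\label{mainformula}
 \hnek(y,z)=\sum_{v}c_v\, i_v(y,z)+\sum_{v\mid p}t_v\Big(\int_z\omega_{y,v}\Big)\;,
\end{equation}
and the two sides agree place by place.
\end{theorem}

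The main theorem of~\cite{Bes22} is the case of a curve with semi-stable reduction above $p$ and $c_v=0$ for all $v\mid p$. Our integral is defined by Vologodsky's recipe with chains in place of paths. Along algebraic families of cycles it is an ordinary Vologodsky integral (Proposition~\ref{volog}).

The proof is local. \nekovar's local height is $\ell_v(u)$ for an element $u$ of the completion of $F_v^\times$, extracted from a mixed extension $E$ of Galois representations, so we have to find the logarithm and the valuation of $u$. Given the comparison theorems of $p$-adic Hodge theory, the logarithm is found by linear algebra. The valuation is the monodromy $m(y,z)$ of $E$ (Definition~\ref{mdef}), and finding it is a geometric problem. We solve it without assuming~\eqref{Vass}.

\begin{theorem}\label{indexthm}
Let $X$, $y$, $z$ be as above, but over a finite extension $K$ of $\Q_l$, where $l=p$ is allowed. Suppose that the $p$-adic Abel--Jacobi classes of $y$ and $z$ lie in $H^1_f$. Then the index $i(y,z)$ is defined and
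\[ m(y,z)=i(y,z)\;. \]
In particular, let $\by,\bz$ extend $y,z$ to a regular projective model, and suppose that $\by$ becomes homologically trivial (in crystalline cohomology if $l=p$) on every smooth projective variety mapping to the special fiber. Then $m(y,z)$ is the intersection number $\by\cdot\bz$.
\end{theorem}

For $l\ne p$ this is in substance known, see \cite{Bei87,Sch94} and \cite[\S A.4]{DL24}. For $l=p$ the closest result is that of Disegni and Liu~\cite[Theorem~A.8]{DL24}, a criterion for $E$ to be crystalline when $p$ is large compared with $d$. For such $p$ it shows that cycles which are disjoint on a smooth model give a crystalline mixed extension, as conjectured in~\cite{Shn16}. For projective models we obtain an exact criterion for every $p$.

\begin{corollary}\label{cryscor}
Let $l=p$ and let $\by,\bz$ be the closures of $y,z$ in a smooth projective model of $X$. Then $E$ is semi-stable, and it is crystalline if and only if $\by\cdot\bz=0$.
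\end{corollary}

The argument for $l\ne p$ rests on cycle classes with supports on the model. We replace these by the following construction. After separating the closures of $y$ and $z$, we glue two copies of the model along the closure of $z$. On this double, the class of $y$ is pulled back from a product of Grassmannians. This expresses $E$ through a diagram of three projective semi-stable schemes, and its monodromy can then be read off from the weight filtration on their logarithmic de Rham--Witt complexes. Doubling is a familiar device in relative $K$-theory, and the use of Grassmannians to represent and to smooth cycles goes back to Kleiman~\cite{Kle69}.

We do not prove any new case of \eqref{Vass}. It is used only to guarantee that the objects in \eqref{mainformula} exist and are unique.

Section~\ref{sec:height} defines the two local heights and deals with the integral. Section~\ref{sec:index} introduces the index. Section~\ref{sec:monodromy} contains the computation on semi-stable models, and Section~\ref{sec:end} deduces the theorems.

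\section{The two height pairings}\label{sec:height}

From now on $X$, $y$, $z$ are defined over a finite extension $K$ of $\Q_l$, with residue field $k$ and normalized valuation $\ord$, and we omit the subscript $v$. Cycles have rational coefficients. We write $H^n$ for geometric \'etale cohomology with $\Qp$-coefficients, $H_n$ for its dual, and $\hcont^n$ for continuous \'etale cohomology over $K$.

Let $Y$ and $Z$ be disjoint closed subsets, of codimensions at least $a$ and $b$, which contain the supports of $y$ and $z$. Since $\dim Z\le a-1$ and $H^n_Y(X)=0$ for $n<2a$, we have $H^{2a}(X,Z)=H^{2a}(X)$ and exact sequences
\begin{gather*}
 H^{2a-2}(X)\to H^{2a-2}(Z)\xrightarrow{\delta}H^{2a-1}(X,Z)\to H^{2a-1}(X)\to0\;,\\
 0\to H^{2a-1}(X,Z)\to H^{2a-1}(X-Y,Z)\xrightarrow{\res}H^{2a}_Y(X)\to H^{2a}(X)\;.
\end{gather*}
Twist by $a$, pull back along the class of $y$, and push out along the trace $\tr_z:H^{2a-2}(Z)(a)\to\Qp(1)$. The result is the mixed extension $E$, which sits in exact sequences
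\[ 0\to\Qp(1)\to E_2\to V\to0\;,\qquad 0\to E_2\to E\to\Qp\to0\;. \]
It does not change when $Y$ and $Z$ are enlarged. Up to sign, $E_1=E/\Qp(1)$ and $E_2^*(1)$ represent the Abel--Jacobi classes of $y$ and $z$~\cite{Nek93}. Sign conventions vary in the literature, and we fix the sign of $\delta$ by the following example.

\begin{example}\label{kummer}
Let $X=\PP^1\times\PP^{a-1}$, $y=((0)-(\infty))\times\textup{pt}$ and $z=((x)-(1))\times\PP^{a-1}$. Then $V=0$, and $E=H^1(\mathbb{G}_m,\{1,x\})(1)$ is the Kummer extension of $x$.
\end{example}

We will use the following fact~\cite[Lemmas 9.4, 9.5]{Jan90}. Let $R_1\to R_2$ be a map of complexes of Galois modules with $H^{2a-1}(R_1)=0$, and let $\kappa\in H^{2a}(K,R_1)$ have zero image in $H^{2a}(R_2)$. Then $\kappa$ cuts out from the cohomology of the cone an extension of $\Qp$ by $H^{2a-1}(R_2)$. Its class is obtained from the image of $\kappa$ in $H^{2a}(K,R_2)$ by the Hochschild--Serre spectral sequence. In particular $[E]\in H^1(K,E_2)$ is obtained in this way from
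\begin{equation}\label{relclass}
 \cl(y)\in\hcont^{2a}(X,Z;\Qp(a))\;.
\end{equation}

If $l=p$, let $K_0$ be the maximal unramified subfield of $K$ and let $\Dst$ and $\DR$ be Fontaine's functors. Our representations will be potentially semi-stable, and on these $\Dst$ is exact and commutes with duals. If $l\ne p$, put $K_0=\Qp$, let $\Dst(M)$ be the part of $M$ on which inertia acts unipotently, and let $N$ be the logarithm of a generator of tame inertia. In both cases we identify $\Dst(\Qp(1))$ with $K_0$ and scale $N$ so that $Ne=\ord(x)$ for a lift $e$ of $1$ in the Kummer extension of $x$. An extension of $\Qp$ has class in $H^1_f$ exactly when $1$ has a lift to $\Dst$ killed by $N$.

\begin{definition}\label{mdef}
Suppose that the Abel--Jacobi classes of $y$ and $z$ lie in $H^1_f$. Choose a retraction $\gamma:\Dst(E_2)\to\Dst(\Qp(1))$ with $\gamma\circ N=0$ and a lift $e\in\Dst(E)$ of $1$. The \emph{monodromy} of $E$ is $m(y,z)=\gamma(Ne)$.
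\end{definition}

The retraction exists by the condition on $z$, and $\gamma(Ne)$ is clearly independent of $e$. By the condition on $y$ we can arrange that $Ne\in\Dst(\Qp(1))$, so it is independent of $\gamma$ too.

If $l\ne p$ and \eqref{Vass} holds, then all the groups $H^n(K,V)$ vanish. Hence $[E]$ comes from a unique $u\in H^1(K,\Qp(1))$, and \nekovar's local height is
\begin{equation}\label{away}
 h'(y,z)=\ell(u)=c\ord(u)=c\, m(y,z)\;.
\end{equation}

For the rest of this section $l=p$. Beilinson~\cite{Bei13} defined, by log-crystalline methods, the Hyodo--Kato cohomology of an arbitrary variety, and hence of a pair. Its Galois invariants form a $(\varphi,N)$-module $\hst^n$ over $K_0$, with a map $\iota:\hst^n\to\hdr^n$ depending on the branch of the logarithm. The same holds for homology. His comparison theorem says that $H^n$ is potentially semi-stable and identifies $\iota$ with $\Dst(H^n)\to\DR(H^n)$. It comes from a functorial quasi-isomorphism of complexes, and it respects Chern classes and Gysin maps~\cite{Bei13,NN16,DN18}.

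\begin{definition}\label{candef}
A \emph{class of the third kind} is an element of $F^a\hdr^{2a-1}(X-Y)$. A \emph{canonical class} for $y$ is an element $g\in\hst^{2a-1}(X-Y)(a)$ with
\[ \res g=y\;,\qquad \varphi g=g\;,\qquad Ng=0\;. \]
A \emph{canonical chain} for $z$ is an element $\gamma\in H^{\textup{st}}_{2a-1}(X-Y,Z)(1-a)$ with boundary $z$ (that is, $\gamma\circ\delta=\tr_z$), such that $\varphi\gamma=\gamma$ and $N\gamma$ vanishes in the homology of $(X,Z)$.
\end{definition}

For $a=1$ these are the conditions on Vologodsky's canonical path, read in homology. As $F^a\hdr^{2a-2}(Z)=0$ and $\hdr^{2a-1}(Z)=0$, a class $\omega$ of the third kind has a unique lift $\tilde\omega\in F^a\hdr^{2a-1}(X-Y,Z)$. We put
\[ \int_\gamma\omega=\langle\iota\gamma,\tilde\omega\rangle\in K\;. \]
The idea of using Frobenius to integrate classes of higher degree over cycles is due to Besser~\cite{Bes00}; see also~\cite{BLZ16}.

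\begin{lemma}\label{unique}
If \eqref{Vass} holds, there are a unique canonical class $g_y$ and a unique canonical chain $\gamma_z$. In particular both Abel--Jacobi classes lie in $H^1_f$.
\end{lemma}
\begin{proof}
Let $D=\Dst(V)$ and consider the complex
\begin{equation}\label{phiN}
 D\xrightarrow{(\varphi-1,\,N)}D\oplus D\xrightarrow{N+(1-p\varphi)}D\;.
\end{equation}
Its $H^0$ is $\Dcris(V)^{\varphi=1}$, its $H^2$ is dual to $\Dcris(V^*(1))^{\varphi=1}$, and its Euler characteristic over $\Qp$ is $0$. So it is acyclic. For a lift $e\in\Dst(E_1)$ of $1$ the pair $((\varphi-1)e,Ne)$ is a cocycle, so exactly one lift is killed by both $\varphi-1$ and $N$. This is $g_y$.

The same argument for $V^*(1)$ gives a unique element of $H^{\textup{st}}_{2a-1}(X,Z)(1-a)$ with boundary $z$ which is killed by $\varphi-1$ and $N$. The kernel of the surjection $H_{2a-1}(X-Y,Z)(1-a)\to H_{2a-1}(X,Z)(1-a)$ is a representation with finite image twisted by $\Qp(1)$, so $\varphi-1$ is bijective on its $\Dst$. Our element therefore has a unique $\varphi$-invariant lift.
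\end{proof}

Assume \eqref{Vass} and write $\int_z$ for $\int_{\gamma_z}$. For $\omega$ of the third kind with residue $y$ put
\[ \Psi(\omega)=\omega-\iota g_y\in\hdr^{2a-1}(X)\;. \]
By strictness such classes $\omega$ exist, and they form a torsor under $F^a\hdr^{2a-1}(X)$. Exactly one of them, denoted $\omega_y$, has $\Psi(\omega_y)\in W$.

\begin{definition}\label{cgdef}
The \emph{Coleman--Gross local height} is
\[ h(y,z)=c\, i(y,z)+t\Big(\int_z\omega_y\Big)\;, \]
with $c,t$ as in \eqref{ellv} and $i(y,z)$ as in Definition~\ref{idef} below. At places not above $p$ the second term is omitted.
\end{definition}

We turn to \nekovar's local height. For a potentially semi-stable $M$, the group $H^1_g(K,M)$ of potentially semi-stable extensions is $H^1$ of the complex \eqref{phiN} for $D=\Dst(M)$, with $\DR(M)/F^0$ added in the middle via $-\iota$ (\cite[1.19, 1.35]{Nek93}, \cite[\S2]{DN18}). If $e\in\Dst$ and $e_F\in F^0\DR$ lift $1$ in an extension, its class is
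\begin{equation}\label{triple}
 ((\varphi-1)e,\ Ne,\ e_F-\iota e)\;.
\end{equation}
The Bloch--Kato exponential is $\exp(x)=(0,0,x)$. The Kummer class of $u$ is $(0,\ord u,\log u)$, and this identifies $H^1(K,\Qp(1))$ with $\Qp\oplus K$.

A canonical chain $\gamma$ induces a retraction of $\Dst(E)$ onto $\Dst(\Qp(1))$, which commutes with $\varphi$ and, on $\Dst(E_2)$, with $N$. Likewise $\iota\gamma$ induces a retraction of $\DR(E)$ onto $\DR(\Qp(1))=K$. Let $\sigma_\gamma:\DR(V)\to\DR(E_2)$ be the section killed by $\iota\gamma$. Under \eqref{Vass} this is the unique Frobenius and monodromy equivariant section, and the acyclicity of \eqref{phiN} gives
\begin{equation}\label{wsplit}
 H^1_g(K,E_2)=H^1(K,\Qp(1))\oplus\exp(\sigma_\gamma W)\;.
\end{equation}
\nekovar's local height~\cite[7.4]{Nek93} is then $h'(y,z)=\ell(u)$, where $u$ is the first component of $[E]$ and signs are fixed by Example~\ref{kummer}. The global pairing $\hnek$ is the sum of the local heights.

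The next result does not assume \eqref{Vass}. Computations of this kind go back to~\cite{Nek93}; compare also \cite[Lemma~2.8]{BH26}.

\begin{proposition}\label{linalg}
Let $g$ be a canonical class for $y$, $\gamma$ a canonical chain for $z$, and $\omega$ a class of the third kind with residue $y$. Then
\[ [E]=u+\exp\big(\sigma_\gamma(\omega-\iota g)\big)\;, \]
where $u\in H^1(K,\Qp(1))$ satisfies $\ord u=m(y,z)$ and $\log u=\int_\gamma\omega$.
\end{proposition}
\begin{proof}
Since $\varphi-1$ is bijective on $\Dst(\Qp(1))$, the class $g\in\Dst(E_1)$ has a unique $\varphi$-invariant lift $e\in\Dst(E)$, and $\gamma(e)=0$. As $Ng=0$ we have $Ne\in\Dst(\Qp(1))$, so $Ne=\gamma(Ne)=m(y,z)$. This lies in $\Qp$ because $p\varphi Ne=Ne$. Take for $e_F$ the image of $\tilde\omega$. The element $e_F-\iota e\in\DR(E_2)$ projects to $\omega-\iota g$ in $\DR(V)$, and $\iota\gamma$ takes the value $\int_\gamma\omega$ on it. Thus \eqref{triple} equals
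\[ \Big(0,\ m(y,z),\ \int_\gamma\omega\Big)+\big(0,\ 0,\ \sigma_\gamma(\omega-\iota g)\big)\;.\qedhere \]
\end{proof}

We finish this section by relating $\int_z$ and $\Psi$ to the classical objects. Let $C$ be a smooth projective geometrically connected curve and $\mathfrak d$ a divisor of degree $0$ on $C$. Let $\Gamma$ be smooth, projective and equidimensional, with a map $q:\Gamma\to X$ and a flat map $r:\Gamma\to C$.

\begin{proposition}\label{volog}
Assume \eqref{Vass}.
\begin{enumerate}
\item If $X$ is a curve, then $\int_z$ is the Vologodsky integral and $\Psi$ is the map of Coleman and Gross, the logarithm of the universal vectorial extension of the Jacobian.
\item If $\dim\Gamma=a$, $z=q_*r^*\mathfrak d$ and $q(r^{-1}|\mathfrak d|)$ is disjoint from $Y$, then $\int_z\omega$ is the Vologodsky integral over $\mathfrak d$ of the logarithmic one-form $r_*q^*\omega$.
\item If $\dim\Gamma=b$ and $\eta$ is a form of the third kind on $C$ with residue divisor $\mathfrak d$, then $q_*r^*\eta$ is of the third kind with residue $q_*r^*\mathfrak d$, and $\Psi(q_*r^*\eta)=q_*r^*\Psi(\eta)$.
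\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is due to Besser. All the objects commute with finite extensions of $K$, so we may assume that $X$ is semi-stable and that $Y$ and $Z$ are split. The claim about $\Psi$ is then \cite[Corollary~5.4]{Bes22}. Poincar\'e duality identifies $H_1(X-Y,Z)$ with $H^1(X-Z,Y)(1)$, and $\gamma_z$ with the Frobenius invariant lift which defines the map $\Theta$ of that paper. So the claim about the integral is \cite[Proposition~2.7]{Bes22}. The signs agree because both integrals give $\log x$ in Example~\ref{kummer}.

For (2), take $Z=q(r^{-1}|\mathfrak d|)$ and $C'=C-r(q^{-1}Y)$. Pullback by $q$, followed by the trace map of $r$ over $C'$, gives
\[ r_*q^*:H^{2a-1}(X-Y,Z)(a)\to H^1(C',|\mathfrak d|)(1)\;. \]
This map commutes with $\delta$ and carries the cohomology of $(X,Z)$ to that of $(C,|\mathfrak d|)$. Its transpose therefore takes $\gamma_{\mathfrak d}$ to a canonical chain for $z$, which must be $\gamma_z$. Now apply (1).

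For (3), take $Y=q(r^{-1}|\mathfrak d|)$. The map $q_*r^*:H^1(C-|\mathfrak d|)(1)\to H^{2a-1}(X-Y)(a)$ respects residues, filtrations, $\varphi$ and $N$. So it takes $g_{\mathfrak d}$ to the canonical class for $q_*r^*\mathfrak d$.
\end{proof}

When $a=1$ we may take $\Gamma=C$ in (2) to be a smooth complete intersection curve through $Z$. Restriction to $C$ is injective on $\hdr^1(X)$ and commutes with $\Psi$. Thus, for divisors and zero-cycles on any $X$, for instance on an abelian variety, $\int_z$ is the Vologodsky integral and $\Psi$ is the logarithm of the universal vectorial extension of $\operatorname{Pic}^0(X)$.

\section{The local index}\label{sec:index}

The prime $l$ is again arbitrary. For a smooth projective $k$-variety $Q$, let $\sH^n(Q)$ be its rational crystalline cohomology if $l=p$, and $H^n(Q)$ otherwise. It is pure of weight $n$ (see~\cite{KM74} for $l=p$). We omit Tate twists except when discussing weights.

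On regular schemes we use the products and pullbacks of rational Chow groups with supports, together with the projection formula \cite{GS87}, \cite[Chapters 6 and 20]{Ful98}. In particular, if $\by$ and $\bz$ extend $y$ and $z$ to a regular projective model, their product is a zero-cycle class on the special fiber. Its degree over $k$ is denoted $\by\cdot\bz$.

By a \emph{semi-stable scheme} we mean a projective strictly semi-stable $\OO_K$-scheme, not necessarily connected. Suppose first that $X$ has a semi-stable model $\XX$, with special fiber $T=\bigcup T_i$. For $\alpha=(\alpha_i)\in\bigoplus_i\sH^{n-2}(T_i)$ define $\Delta\alpha\in\bigoplus_j\sH^n(T_j)$ by
\[ (\Delta\alpha)_j=\sum_{i\ne j}\operatorname{Gys}_{T_i\cap T_j\to T_j}\big(\alpha_i|_{T_i\cap T_j}-\alpha_j|_{T_i\cap T_j}\big)\;. \]
This operator, which appears in~\cite{BGS97}, is self-adjoint for Poincar\'e duality. For a curve it is, up to sign, the Laplacian of the dual graph. If the $\alpha_i$ are the classes of cycles $w_i$, then $(\Delta\alpha)_j$ is the restriction to $T_j$ of the vertical cycle $\sum w_i$, because $\sum T_i$ is a principal divisor.

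\begin{definition}
A \emph{correction} for $\by$ is an element $\alpha\in\bigoplus\sH^{2a-2}(T_i)$ such that $\by|_{T_j}+(\Delta\alpha)_j=0$ in $\sH^{2a}(T_j)$ for all $j$. If both $\by$ and $\bz$ have corrections, we put
\begin{equation}\label{iform}
 i_\XX(y,z)=\by\cdot\bz+\sum_i\tr_{T_i}(\alpha_i\cup\bz|_{T_i})\;.
\end{equation}
\end{definition}

This depends only on $\XX$, $y$ and $z$. Indeed, $\ker\Delta$ is orthogonal to $(\bz|_{T_i})_i\in\operatorname{im}\Delta$, so the choice of $\alpha$ is immaterial. Adding a vertical cycle to $\by$ and subtracting its class from $\alpha$ does not change \eqref{iform}. Adding a vertical cycle $\sum w_j$ to $\bz$ changes it by $\sum_j\tr((\by|_{T_j}+(\Delta\alpha)_j)\cup w_j)=0$. When $\alpha$ is algebraic, \eqref{iform} is the intersection index of~\cite{Bei87}. For curves it is the index used in~\cite{CG89}.

In general, by~\cite{dJ96} there are a finite extension $L/K$ and an alteration $f:X'\to X_L$, with $X'$ geometrically connected and having a semi-stable model $\XX'$ over $\OO_L$. Put $n(f)=e_{L/K}\deg f$, where $e_{L/K}$ is the ramification index. Let $y'$ and $z'$ be cycles on $f^{-1}Y$ and $f^{-1}Z$ which represent the refined pullbacks $f^!y$ and $f^!z$.

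\begin{definition}\label{idef}
The \emph{local index} is $i(y,z)=i_{\XX'}(y',z')/n(f)$.
\end{definition}

Part of Theorem~\ref{indexthm} is that, for every choice made here, the corrections exist and the result is the same. The next two lemmas will allow us to pass to a convenient model.

\begin{lemma}\label{ipull}
Suppose that $f$ extends to a map $f:\XX'\to\XX$ of semi-stable models, and that $\by$ and $\bz$ have corrections on $\XX$. Then $i_{\XX'}(y',z')$ is defined and equals $n(f)\,i_\XX(y,z)$.
\end{lemma}
\begin{proof}
Rational equivalences extend to closures, so $f^!\by$ and $f^!\bz$ are represented by cycles $\by'$ and $\bz'$ with generic fibers $y'$ and $z'$. Write $f^*T_i=\sum_j\mu_{ij}T'_j$. Given a correction $\alpha$ for $\by$, put $\alpha'_j=\sum_i\mu_{ij}\,f^*\alpha_i|_{T'_j}$.

Let $Q$ be a smooth projective variety mapping to $T$. The pullback of $T_i$ is a pseudo-divisor on $Q$ \cite[\S2.2]{Ful98}. Its class lies in the Chow group of $Q\times_\XX T_i\subset Q\times T_i$, and so is a correspondence. Together these correspondences define a map $\rho_Q:\bigoplus\sH^{2a-2}(T_i)\to\sH^{2a}(Q)$, and $\rho_{T_j}(\alpha)=(\Delta\alpha)_j$. Gysin pullbacks commute with intersection by pseudo-divisors, so $\rho_Q$ is compatible with pullback in $Q$. As $T'_j$ maps into some component of $T$, we get $\rho_{T'_j}(\alpha)=-\by'|_{T'_j}$. On the other hand $\rho_{T'_j}(\alpha)=(\Delta\alpha')_j$, by additivity in the pseudo-divisor. Thus $\alpha'$ is a correction for $\by'$. In the same way $\bz'$ has a correction.

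By the projection formula, $\by'\cdot\bz'=n(f)\,\by\cdot\bz$ and $\sum_j\mu_{ij}f_*[T'_j]=n(f)[T_i]$ over the residue field of $L$. Hence both terms of \eqref{iform} are multiplied by $n(f)$.
\end{proof}

\begin{lemma}\label{goodalt}
Given a semi-stable model $\XX$, we can choose $f:\XX'\to\XX$ and $z'$ as above with the following properties.
\begin{enumerate}
\item The closures of $f^{-1}Y$ and $f^{-1}Z$ in $\XX'$ are disjoint.
\item There are a semi-stable $\OO_L$-scheme $\cS=\coprod\cS_\nu$ of relative dimension $a-1$, an $\OO_L$-map $s$ from $\cS$ to the closure of $f^{-1}Z$, and $\lambda_\nu\in\Q$, such that $z'$ is the generic fiber of $\sum\lambda_\nu s_*[\cS_\nu]$.
\item Each component of the special fiber of $\cS$ has a rational point lying on no other component.
\end{enumerate}
\end{lemma}
\begin{proof}
Blow up the scheme-theoretic intersection of the closures of $Y$ and $Z$. This separates them and does not change $X$. Now apply \cite[Theorem~6.5]{dJ96} to the union of the special fiber and the closure of $Z$. We obtain (1), and moreover $f^{-1}Z$ is a union of divisors whose closures $\mathcal H$ are semi-stable.

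The class $f^!z$ is a sum of cycle classes of dimension $a-1$ on the generic fibers of the schemes $\mathcal H$. Since $\mathcal H$ is regular and projective, each such class $\zeta$ is a rational polynomial in the Chern classes of vector bundles on $\mathcal H$. Let $\mathcal F\to\mathcal H$ be the fiber product of their flag bundles, of relative dimension $n$, say. The pullback of $\zeta$ times the $n$th power of an ample class pushes forward to a positive multiple of $\zeta$. This product is a polynomial in the first Chern classes of very ample line bundles on $\mathcal F$. After an unramified extension of $L$, Bertini's theorem represents each monomial by a complete intersection transversal to all strata of the special fiber of $\mathcal F$. Such a complete intersection is semi-stable, which gives (2). A further unramified extension gives (3).
\end{proof}

\section{The monodromy on a semi-stable model}\label{sec:monodromy}

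We first recall some standard facts. Let $\cU$ be a semi-stable scheme with generic fiber $U$ and special fiber $T$, and let $T^{(j)}$ be the disjoint union of the $j$-fold intersections of components of $T$. There is an exact sequence of complexes
\begin{equation}\label{BD}
 0\to\sD(\cU)[-1]\xrightarrow{\theta}\sB(\cU)\to\sD(\cU)\to0
\end{equation}
and a finite increasing filtration $(P_j)_{j\ge0}$ on $\sB(\cU)$, all functorial in $\cU$.

For $l=p$, the complexes $\sD$ and $\sB$ compute the rational cohomology of the logarithmic de Rham--Witt complexes $W\omega_T^\bullet$ and $W\tilde\omega_T^\bullet$. The map $\theta$ is multiplication by the logarithmic differential of a uniformizer, and $P$ is the filtration by the number of logarithmic poles. See \cite[4.20]{HK94}, \cite[\S\S3--4]{Mok93} with the corrections in \cite{Nak05}, and \cite[\S8]{Mat17} for a construction in which the functoriality is evident. For $l\ne p$, they compute the cohomology of $U$ over $\overline K$ and over the maximal unramified extension of $K$, and $P$ comes from the canonical filtration on the direct image of $\Qp$ under $U\to\cU$~\cite{RZ82}. We need the following properties.
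\begin{enumerate}
\item[(B1)] $H^n\sD(\cU)=\Dst(H^n(U))$, compatibly with Chern classes, and the connecting map of \eqref{BD} is $\pm N$. The comparison is functorial on the level of complexes, so the same holds for total complexes of finite diagrams of semi-stable schemes.
\item[(B2)] For $j\ge1$ the residue gives $H^n(\operatorname{gr}_j\sB)=\sH^{n-j}(T^{(j)})(-j)$. For $j\ge2$ the connecting map to $H^{n+1}(\operatorname{gr}_{j-1}\sB)$ is the alternating sum of Gysin maps.
\item[(B3)] The composite $\sB\to\sD\to\sB[1]$, again denoted $\theta$, sends $P_j$ to $P_{j+1}$ and induces the alternating sums of restriction maps on the graded pieces. It yields a spectral sequence $E_1^{j,n}=\sH^n(T^{(j+1)})\Rightarrow H^{j+n}(P_0\sB)$.
\item[(B4)] Under a map of semi-stable $\OO_K$-schemes each component of the special fiber goes into exactly one component of the target, and the induced map on $\operatorname{gr}_1\sB$ is pullback along these maps.
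\end{enumerate}
For $l\ne p$ the connecting map in (B1) is, strictly speaking, $\exp(N)-1$. This makes no difference below, where we only use $Ne$ modulo the image under $N$ of a submodule containing it.

Let $\partial:\sH^{n-2}(T^{(1)})(-1)\to H^n(P_0\sB)$ be the connecting map for $P_0\subset P_1$. It commutes with $\theta$ up to sign. By (B2) and (B3), its composite with restriction to $T^{(1)}$ is therefore restriction to $T^{(2)}$ followed by the Gysin map. Choosing the sign of $\partial$ suitably, we get
\begin{equation}\label{laplace}
 (\partial\alpha)|_{T^{(1)}}=\Delta\alpha\;.
\end{equation}
Every sign $\pm$ in this section depends only on $a$, on whether $l=p$, and on conventions.

Now let $\XX$ be a semi-stable model of $X$ and let $\by$ be the closure of $y$. Let $s:\cS\to\XX$ be a map whose image is disjoint from the support of $\by$, where $\cS$ is semi-stable of relative dimension $a-1$, with generic fiber $S$. We allow $\cS$ to be empty. For any of our functorial complexes $R$ we write $R(\XX,\cS)$ for the mapping fiber of $s^*$. Two maps $\phi_1,\phi_2:\XX\to\cG$ with $\phi_1s=\phi_2s$ induce
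\[ \phi^*=\phi_1^*-\phi_2^*:R(\cG)\to R(\XX,\cS)\;, \]
and we write $R(\phi)$ for the cone of $\phi^*$.

\begin{lemma}\label{grass}
There are a product $\cG$ of Grassmannians over $\OO_K$, maps $\phi_1,\phi_2$ as above, and a rational polynomial $\kappa$ of degree $a$ in the tautological Chern classes, such that
\begin{enumerate}
\item $\phi^*\kappa|_{T_i}=\by|_{T_i}$ in $\sH^{2a}(T_i)$ for all $i$;
\item $\phi^*\kappa=\cl(y)$ in $\hcont^{2a}(X,S;\Qp(a))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Homological triviality plays no role here, so by linearity we may assume that $\by$ is an integral subscheme $\mathcal Y$, with generic fiber $Y$. Let $\widetilde\XX$ be the union of two copies of $\XX$ glued along $s(\cS)$. It is finite over $\XX$, hence projective. Regard $\OO_{\mathcal Y}$ as a sheaf on the first copy. Its support lies in the regular locus of $\widetilde\XX$, so it has a finite resolution by vector bundles on $\widetilde\XX$. Hence $\ch_a(\OO_{\mathcal Y})$ is an alternating sum of terms $\ch_a(\mathcal E)$, and by adding trivial summands we may take each $\mathcal E$ to have constant rank.

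For large $n$ the bundles $\mathcal E(n)$ and $\OO(1)$ are globally generated. They define a map $\widetilde\XX\to\cG$ under which $\ch_a(\OO_{\mathcal Y})$ is the pullback of a polynomial $\kappa$, the same one in every cohomology theory. Let $\phi_1$ and $\phi_2$ be the restrictions of this map to the two copies. Our sheaf restricts to $\OO_{\mathcal Y}$ on the first copy and to $0$ on the second, and (1) follows.

On the generic fiber $\widetilde X$, the class $\ch_a(\OO_Y)\in\hcont^{2a}(\widetilde X,\Qp(a))$ vanishes away from $Y$. So it comes from cohomology with supports in $Y$, which by excision and purity is spanned by $\cl(Y)$. The coefficient is $1$, because $\ch_a(\OO_Y)=\cl(Y)\ne0$ on the first copy. Finally, $\phi^*$ factors through the map $R\Gamma(\widetilde X)\to R\Gamma(X,S)$ given by the difference of the two restrictions, and this map takes $\cl(Y)$ to $\cl(Y)$.
\end{proof}

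The generic fiber $G$ of $\cG$ has no odd cohomology, so there is an exact sequence
\[ 0\to H^{2a-1}(X,S)\to H^{2a-1}(\phi)\to H^{2a}(G)\to H^{2a}(X,S)=H^{2a}(X)\;. \]
By Lemma~\ref{grass}(2) and the fact recalled before \eqref{relclass}, the extension cut out from it by $\kappa$ is isomorphic to the one cut out from $H^{2a-1}(X-Y,S)$ by $y$. Since $\cG$ is smooth over $\OO_K$, the polynomial $\kappa$ also defines a class in $H^{2a}(P_0\sB(\cG))=\sH^{2a}(\cG_k)$. We put
\[ \xi=\phi^*\kappa\in H^{2a}(P_0\sB(\XX,\cS))\;. \]
This class has weight $2a$.

\begin{lemma}\label{chase}
Let $e\in H^{2a-1}\sD(\phi)$ lift $\kappa$, so that $Ne\in H^{2a-1}\sD(\XX,\cS)$. Then the image of $\xi$ in $H^{2a}\sB(\XX,\cS)$ is $\pm\theta(Ne)$.
\end{lemma}
\begin{proof}
Represent $\kappa$ by a cocycle in $\sB(\cG)$. Then $e$ is represented by the image of a cochain $(\kappa,-x)$ of $\sB(\phi)$, with $x\in\sB^{2a-1}(\XX,\cS)$. The differential of this cochain is $(0,\phi^*\kappa-dx)$. By (B1) we have $\phi^*\kappa-dx=\theta(w)$ for a cocycle $w$ representing $\pm Ne$.
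\end{proof}

\begin{corollary}\label{exists}
If the Abel--Jacobi class of $y$ lies in $H^1_f$, then $\by$ has a correction.
\end{corollary}
\begin{proof}
Take $\cS$ empty. The extension cut out by $\kappa$ is then $E_1$, so we may choose $e$ with $Ne=0$. By Lemma~\ref{chase}, $\xi$ comes from $H^{2a-1}(\sB/P_0\sB)$, and hence from its part of weight $2a$. By (B2), $H^{2a-1}(\operatorname{gr}_j\sB)$ has weight $2a-1+j$, so this part comes from $\operatorname{gr}_1\sB$. Thus $\xi=-\partial\alpha$ for some $\alpha$, which is a correction by \eqref{laplace} and Lemma~\ref{grass}(1).
\end{proof}

\begin{proposition}\label{key}
Suppose that $z$ is the generic fiber of $\bz=\sum\lambda_\nu s_*[\cS_\nu]$, that $\cS=\coprod\cS_\nu$ satisfies Lemma~\ref{goodalt}(3), and that both Abel--Jacobi classes lie in $H^1_f$. Then $m(y,z)=\pm\, i_\XX(y,z)$.
\end{proposition}
\begin{proof}
Put $\tr=\sum\lambda_\nu\tr_{S_\nu}$. Then $E_2$ is the pushout of $H^{2a-1}(X,S)(a)$ along $\tr$, and $E$ is the pushout of the extension cut out by $\kappa$. A retraction as in Definition~\ref{mdef} gives a functional $\gamma$ on $H^{2a-1}\sD(\XX,\cS)$ with
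\begin{equation}\label{gammaprops}
 \gamma\circ N=0\;,\qquad\gamma\circ\delta=\tr\;,\qquad m(y,z)=\gamma(Ne)\;,
\end{equation}
where $e$ is as in Lemma~\ref{chase}.

Let $\Sigma=\bigcup\Sigma_j$ be the special fiber of $\cS$. It has dimension $a-1$, so the spectral sequence in (B3) shows that
\begin{equation}\label{topdeg}
 H^n(P_0\sB(\cS))=0\ \text{ for } n>2a-2\;,\qquad H^{2a-2}(P_0\sB(\cS))=\bigoplus_j\sH^{2a-2}(\Sigma_j)\;.
\end{equation}
In particular $H^{2a}(P_0\sB(\XX,\cS))=H^{2a}(P_0\sB(\XX))$.

Both $\by$ and $\bz$ have corrections by Corollary~\ref{exists}. Let $\alpha$ be one for $\by$. The class $\xi+\partial\alpha$ has weight $2a$, and it restricts to $0$ on $T^{(1)}$ by \eqref{laplace}. By (B3) the kernel of this restriction has weights less than $2a$. Therefore $\xi=-\partial\alpha$.

Represent $\alpha$ by a cochain $x\in P_1\sB^{2a-1}(\XX)$ with $dx\in P_0$. By \eqref{topdeg} there is $x_0\in P_0\sB^{2a-1}(\cS)$ with $dx_0=s^*dx$, and the relative cocycle $(dx,x_0)$ represents $-\xi$. In $P_1\sB(\XX,\cS)$ it is cohomologous to $(0,x_0-s^*x)$. So the image of $\xi$ there is $\pm\delta\beta$, where
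\[ \beta=[s^*x-x_0]\in H^{2a-1}(P_1\sB(\cS))\;. \]
By (B4) the residue of $\beta$ is $(s^*\alpha_{i(j)})_j$, where $T_{i(j)}$ is the component containing $s(\Sigma_j)$. Let $\beta_0\in H^{2a-2}(P_0\sB(\cS))$ correspond to this residue under \eqref{topdeg}. By (B3) the class $\theta\beta_0$ has the same residue as $\beta$. As $H^{2a-1}(P_0\sB(\cS))=0$, we conclude that $\beta=\theta\beta_0$.

Write $\bar\beta_0$ for the image of $\beta_0$ in $H^{2a-2}\sD(\cS)$. Comparing with Lemma~\ref{chase} we find $\theta(Ne)=\pm\theta(\delta\bar\beta_0)$ in $H^{2a}\sB(\XX,\cS)$. The kernel of $\theta$ on $H^{2a-1}\sD(\XX,\cS)$ is the image of $N$, so \eqref{gammaprops} gives
\[ m(y,z)=\pm\tr(\bar\beta_0)\;. \]

It remains to compute this trace on the special fiber. For each $j$, lift a rational point of $\Sigma_j$ lying on no other component to a section of $\cS$. As in Lemma~\ref{grass}, $\ch_{a-1}$ of the structure sheaf of this section is pulled back from Grassmannians (for $a=1$ it is a locally constant function). So it defines an element of $H^{2a-2}(P_0\sB(\cS))$. This element restricts to the class of a point on $\Sigma_j$ and to $0$ on the other components, and it maps to the class of a point in $H^{2a-2}\sD(\cS)$. By \eqref{topdeg} these elements form a basis. Hence the trace on $S_\nu$ is the sum of the traces on the components $\Sigma_j\subset\cS_\nu$, and the projection formula gives
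\[ \tr(\bar\beta_0)=\sum_\nu\lambda_\nu\sum_{\Sigma_j\subset\cS_\nu}\tr_{\Sigma_j}(s^*\alpha_{i(j)})=\sum_i\tr_{T_i}(\alpha_i\cup\bz|_{T_i})\;. \]
This is $i_\XX(y,z)$, because $\by$ and $\bz$ are disjoint.
\end{proof}

\section{End of the proof}\label{sec:end}

We still need the analogue of Lemma~\ref{ipull} for the monodromy.

\begin{lemma}\label{mpull}
Let $f$, $y'$, $z'$ be as in Definition~\ref{idef}. If the Abel--Jacobi classes of $y$ and $z$ lie in $H^1_f$, then so do those of $y'$ and $z'$, and $m(y',z')=n(f)\,m(y,z)$.
\end{lemma}
\begin{proof}
The first claim follows from the functoriality of the Abel--Jacobi map. Extending scalars to $L$ multiplies $N$, and hence $m$, by $e_{L/K}$, so we may assume that $L=K$. Let $Z'$ be the support of $z'$ and $E'$ the mixed extension of $y'$ and $z'$. Since $f_*z'=(\deg f)z$, pullback induces a map $f^*:E_2\to E'_2$ which is multiplication by $\deg f$ on $\Qp(1)$. We have $\cl(y')=f^*\cl(y)$ in continuous cohomology with supports in $f^{-1}Y$, and so also in $\hcont^{2a}(X',Z';\Qp(a))$. By \eqref{relclass}, $f^*$ takes $[E]$ to $[E']$. If $\gamma'$ is a retraction for $E'_2$ as in Definition~\ref{mdef}, then $(\deg f)^{-1}\gamma'\circ f^*$ is one for $E_2$, and the formula follows.
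\end{proof}

\begin{proof}[Proof of Theorem~\ref{indexthm}]
By Lemma~\ref{mpull} it suffices to show, when $X$ has a semi-stable model $\XX$, that $i_\XX(y,z)$ is defined and equals $m(y,z)$. It is defined by Corollary~\ref{exists}, applied to both cycles. Pass to the alteration of Lemma~\ref{goodalt}. By Lemmas \ref{ipull} and \ref{mpull} this multiplies both numbers by the same nonzero factor, and Proposition~\ref{key} now applies. Thus $m(y,z)=\pm\, i_\XX(y,z)$, with a sign independent of $K$, $\XX$, $y$ and $z$.

To find the sign, take Example~\ref{kummer} with $x$ a uniformizer, and the smooth model $\PP^1\times\PP^{a-1}$. There $m(y,z)=1$, while $\alpha=0$ is a correction and $\by\cdot\bz=1$. So the sign is $+$.

For the last assertion, choose a semi-stable alteration $f$ of the given regular model. Then $0$ is a correction for $f^!\by$, and $f^!\by\cdot f^!\bz=n(f)\,\by\cdot\bz$.
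\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix a finite place $v$. Both Abel--Jacobi classes lie in $H^1_f$ at $v$, by Lemma~\ref{unique} if $v\mid p$ and by the vanishing of $H^1(F_v,V)$ otherwise. So $m(y,z)=i_v(y,z)$ by Theorem~\ref{indexthm}. If $v\nmid p$, the local heights agree by \eqref{away}.

If $v\mid p$, apply Proposition~\ref{linalg} to $g_y$, $\gamma_z$ and $\omega_y$. Since $\omega_y-\iota g_y\in W$, the element $u$ found there is the first component of $[E]$ in \eqref{wsplit}. By \eqref{ellv},
\[ h'_v(y,z)=c_v\ord u+t_v(\log u)=c_v\,i_v(y,z)+t_v\Big(\int_z\omega_{y,v}\Big)\;. \]
For almost all $v$ the cycles are disjoint on a smooth model, so that $i_v(y,z)=0$. Summing over $v$ gives \eqref{mainformula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cryscor}]
Here $V$ is crystalline and pure of weight $-1$, so \eqref{Vass} holds. As $E$ is potentially semi-stable with crystalline graded pieces, the exactness of $\Dst$ shows that it is semi-stable. The canonical chain splits $\Dst(E_2)$ compatibly with $N$, so $N=0$ on it. For the lift $e$ in the proof of Proposition~\ref{linalg} we have $Ne=m(y,z)$, and this equals $\by\cdot\bz$ by Theorem~\ref{indexthm}.
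\end{proof}

\begin{remark}
Theorem~\ref{mainthm} shows that the right hand side of \eqref{mainformula} factors through rational equivalence. The proof also determines how the integral depends on the branch. The element $u$ is independent of the branch, because $\iota$ is independent of it on $\ker N$. Hence replacing $\log$ by $\log+\lambda\ord$ adds $\lambda\, i(y,z)$ to $\int_z\omega_y$. For divisors, this way of recovering a local index from a $p$-adic integral is due to Colmez~\cite{Col98}; see also~\cite{BMS,Bes25}.
\end{remark}

\end{document}
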